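# Cones of Hermitian forms and the geometry of Naisse–Vaz and cyclotomic KLR algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maksimau and Stroppel realised the Naisse–Vaz algebra of a loop-free quiver, over a field, in equivariant Borel–Moore homology. We construct a semialgebraic set with a convolution product and a rank filtration. Its strata give the Naisse–Vaz algebra, its boundary maps give the Naisse–Vaz differentials, and its total homology is the cyclotomic KLR algebra. These results hold over $\mathbb Z$, for all loop-free quivers and for non-symmetric types including $B_n$, $C_n$ and $F_4$. The realisation of the dg algebra also extends to quivers with loops.

## 1. Introduction

### Previous results

Varagnolo–Vasserot [VV] and Rouquier [R2] realised KLR algebras of symmetric type as convolution algebras. Maksimau [Ma] treated positive characteristic, and Kang–Kashiwara–Park [KKP] treated quivers with loops.

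Naisse and Vaz [NV] enlarged the KLR algebra $R$ by floating dots to an algebra $\mathrm{ER}$ which categorifies Verma modules. They defined differentials on $\mathrm{ER}$ and proved that the homology is the cyclotomic quotient $R^\Lambda$, or a parabolic analogue of it.

The best geometric result on $\mathrm{ER}$ that I know is the main theorem of Maksimau and Stroppel [MS]. For a loop-free quiver and a field of coefficients, it identifies the graded algebra $\mathrm{ER}$ with the equivariant Borel–Moore homology of a Grassmannian–Steinberg variety. The product is induced from the torus-localised homology of a larger space. They construct the differential and the cyclotomic quotient geometrically only for the quiver with one vertex.

For general quivers, cyclotomic categorifications have been approached through quotients of convolution algebras and localisations of categories of sheaves [Z, R2, W, FLX]. Non-symmetric types are usually approached by folding a symmetric quiver; see [Fo] for a recent example.

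### What is new

Theorems A and B in §2 improve the main theorem of [MS] in five ways.

1. **Differentials.** The isomorphism is one of dg algebras, for every loop-free quiver and every dominant weight. The differentials are topological boundary maps.
2. **Cyclotomic quotients.** The algebra $R^\Lambda$ is itself the convolution algebra of an explicit space. So are the parabolic versions from [NV].
3. **More Cartan data.** Both theorems cover every symmetrizable Cartan matrix with symmetrizers in $\{1,2\}$. Theorem A also allows loops.
4. **Integral coefficients.** The product is defined directly, without localisation, over any commutative ring.
5. **Adapted bases.** The monomial basis is triangular with respect to a paving, with fundamental classes as leading terms. The analogous "strong adaptedness" is left open in [MS, §6].

Our space is different from that of [MS], and the proofs use none of their theorems. We do borrow three of their ideas: a second copy of the representation space, a partly reversed flag, and the cells they call Gells. Convolution with a convex cone is suggested by the microlocal cut-off of [KS], and the rank filtration by Miller's splitting [Mi]. The map $\zeta$ in §3 is modelled on the zero-section homomorphism of [BFN].

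## 2. Statements

### 2.1. The algebras

Let $\Gamma$ be a finite quiver with vertex set $I$. Attach to each vertex a division algebra $\mathbb K_i\in\{\mathbb C,\mathbb H\}$, and put $m_i=\dim_{\mathbb C}\mathbb K_i$. Loops are allowed only at complex vertices. Fix $\mathbf n,\Lambda\in\mathbb N^I$ with $n=\sum n_i\ge1$.

Let $\mathsf A$ be the polynomial ring over $\mathbb Z$ on the following variables:

- a variable $z_e$ for each arrow $e$ with both ends complex;
- the coefficients of a generic monic polynomial $f_i(u)$ of degree $\Lambda_i$, for each $i\in I$.

For an arrow $e:i\to j$ define $P_e(u,v)$ by this table.

| $(\mathbb K_i,\mathbb K_j)$ | $(\mathbb C,\mathbb C)$ | $(\mathbb H,\mathbb H)$ | $(\mathbb C,\mathbb H)$ | $(\mathbb H,\mathbb C)$ |
|---|---|---|---|---|
| $P_e(u,v)$ | $u-v+z_e$ | $u-v$ | $u^2-v$ | $u-v^2$ |

Put $P_{ij}=\prod_{e:i\to j}P_e$ and $\epsilon_i(u)=P_{ii}(u,u)f_i(u)$. Thus $\epsilon_i=f_i$ if there is no loop at $i$.

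Let $I^{\mathbf n}$ be the set of sequences $\mathbf i=(i_1,\dots,i_n)$ in which each $i$ occurs $n_i$ times. Put
$$\mathcal P=\bigoplus_{\mathbf i\in I^{\mathbf n}}\mathsf A[x]\,1_{\mathbf i},\qquad x=(x_1,\dots,x_n).$$
The simple transpositions $s_r\in S_n$ act on $\mathcal P$ by permuting variables and idempotents. Define operators $\partial_r,\sigma_r$ as follows.

- On summands with $i_r=i_{r+1}$, put $\sigma_r=\partial_r=(x_r-x_{r+1})^{-1}(1-s_r)$.
- On the other summands, put $\sigma_r=s_r$ and $\partial_r=0$.

Then
$$\sigma_rg=s_r(g)\sigma_r+\partial_r(g)\quad(g\in\mathcal P),\qquad \sigma_r^2\in\mathcal P.\tag{1}$$
Set
$$p_0=\sum_{\mathbf i}\epsilon_{i_1}(x_1)1_{\mathbf i},\qquad p_r=\sum_{\mathbf i}P_{i_{r+1}i_r}(x_{r+1},x_r)1_{\mathbf i},\qquad \tau_r=p_r\sigma_r\quad(1\le r<n).$$

Let $R$ be the algebra of operators on $\mathcal P$ generated by $\mathcal P$ and the $\tau_r$. Without loops, this is the KLR algebra for $Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$ in its faithful polynomial representation [KL; R1, §3.2]. Every symmetrizable Cartan matrix with symmetrizers $m_i\in\{1,2\}$ occurs. For complex quivers with loops, $R$ is an integral form of the algebra of [KKP], after the substitution $x\mapsto-x$.

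Let $\mathrm{ER}$ be generated by $R$ and an element $\Omega$, subject to
$$\begin{gathered}\Omega g=g\Omega\quad(g\in\mathcal P),\qquad \Omega\tau_r=\tau_r\Omega\quad(r\ge2),\qquad\Omega^2=0,\\ \Omega\tau_1\Omega\tau_1+\tau_1\Omega\tau_1\Omega=\partial_1(p_1)\,\Omega\tau_1\Omega.\end{gathered}\tag{2}$$
The last relation is omitted if $n=1$. Without loops we have $\partial_1(p_1)=0$, and (2) is the presentation of the Naisse–Vaz algebra by tight floating dots [NV, Cor. 3.17; MS, §1.2]. With loops we take (2) as the definition.

The algebra $\mathrm{ER}$ has an $\mathbb N^I$-grading, in which $R$ has degree $0$ and $\Omega1_{\mathbf i}$ has degree $i_1$. It also has an internal grading. In it $\deg x_r1_{\mathbf i}=2m_{i_r}$, the polynomials $P_e,f_i$ are homogeneous, $\tau_r1_{\mathbf i}$ has its degree as an operator, and $\deg\Omega1_{\mathbf i}=\deg p_01_{\mathbf i}$. The grading of [MS] differs from this by a linear function of the $\mathbb N^I$-degree.

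For $J\subset I$, let $R_J\subset\mathrm{ER}$ be generated by $R$ and the $\Omega1_{\mathbf i}$ with $i_1\notin J$. Put
$$R_J^\Lambda=R_J\big/\big(f_{i_1}(x_1)1_{\mathbf i}: i_1\in J\big).$$
Then $R_I^\Lambda=R^\Lambda$ is the cyclotomic KLR algebra. For loop-free $\Gamma$, the $R_J^\Lambda$ are the cyclotomic $\mathfrak p$-KLR algebras of [NV], with deformation parameters.

### 2.2. The space

Let $V_i$ and $W_i$ be right Hermitian $\mathbb K_i$-spaces of dimensions $n_i$ and $\Lambda_i$. Subspaces of $V=\bigoplus V_i$ are always direct sums of $\mathbb K_i$-subspaces of the $V_i$, and their dimension is the sum of the $\mathbb K_i$-dimensions. Basis vectors always lie in some $V_i$, and we call $i$ their colour.

Let $\mathcal F_{\mathbf i}$ be the manifold of flags $0=F^0\subset\dots\subset F^n=V$ in which $F^r/F^{r-1}$ is a line of colour $i_r$. Put $\mathcal F=\bigsqcup\mathcal F_{\mathbf i}$, and
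$$E=\bigoplus_{e:i\to j}\operatorname{Hom}_{\mathbb K_i\cap\mathbb K_j}(V_i,V_j),\qquad E_F=\{\alpha\in E:\alpha_e(F^r)\subset F^{r-1}\text{ for all }e,r\}.$$
Let $Y$ be the vector bundle over $\mathcal F$ whose points are
$$y=(F,\alpha,\beta,\gamma),\qquad \alpha\in E_F,\quad\beta\in E,\quad\gamma\in\textstyle\bigoplus_i\operatorname{Hom}_{\mathbb K_i}(V_i,W_i).$$
The components of $\mathcal F$ and $Y$ are simply connected and even-dimensional. Fix orientations on them.

Let $C$ be the cone of tuples $h=(h_i)$ of positive semidefinite Hermitian operators on the $V_i$. Write $\langle a,b\rangle=\operatorname{tr}_{\mathbb R}(a^*b)$.

**Definition.** The set $\mathcal Z\subset Y\times C\times Y$ consists of the triples
$$\big((F,\alpha,\beta,\gamma),\ h,\ (F',\alpha',\beta,\gamma)\big)$$
such that $\gamma h=0$ and, for every arrow $e:i\to j$,
$$\alpha'_e=\alpha_e+h_j\beta_e,\qquad\langle\beta_e,\alpha'_eh_i\rangle\ge0.\tag{3}$$

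Let $G$ be the product of the compact groups $U(V)=\prod U(V_i)$ and $\prod U(W_i)$ with one circle for each variable $z_e$. That circle multiplies $\alpha_e,\alpha'_e,\beta_e$ by scalars. The group $G$ acts on $\mathcal Z$. We write $H(-)$ for $G$-equivariant Borel–Moore homology with integer coefficients.

For $\mathbf k\in\mathbb N^I$, let $\mathcal Z_{\mathbf k}$ be the locus where $\operatorname{rk}h_i=k_i$ for all $i$. The set $\mathcal Z_{\mathbf k-i}$ is closed in $\mathcal Z_{\mathbf k}\cup\mathcal Z_{\mathbf k-i}$, so there is a boundary map
$$d_i:H(\mathcal Z_{\mathbf k})\to H(\mathcal Z_{\mathbf k-i}).$$
For $J\subset I$, let $\mathcal Z^J$ be the topological disjoint union of the loci on which $(\operatorname{rk}h_i)_{i\notin J}$ is constant. Thus $\mathcal Z^I=\mathcal Z$ and $\mathcal Z^\emptyset=\bigsqcup_{\mathbf k}\mathcal Z_{\mathbf k}$.

Lemma 1 below shows that
$$\mu\big((y,h,y'),(y',h',y'')\big)=(y,h+h',y'')$$
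defines a proper map $\mathcal Z\times_Y\mathcal Z\to\mathcal Z$. The **convolution product** on $H(\mathcal Z^J)$ is
$$ab=\mu_*\big(\Delta^!(a\times b)|_{\mathrm{add}}\big).\tag{4}$$
Here $\Delta^!$ is the cap product with the pulled-back Thom class of the diagonal of $Y$. The subscript denotes restriction to the open set where $\operatorname{rk}(h_i+h_i')=\operatorname{rk}h_i+\operatorname{rk}h_i'$ for all $i\notin J$.

### 2.3. The theorems

**Theorem A.** *There is an isomorphism of $\mathbb N^I$-graded $\mathsf A$-algebras*
$$\Phi:\mathrm{ER}\xrightarrow{\ \sim\ }\bigoplus_{\mathbf k}H(\mathcal Z_{\mathbf k}).$$
*Under $\Phi$, the boundary map $d_i$ is the odd derivation which vanishes on $R$ and satisfies*
$$d_i(\Omega1_{\mathbf i})=\delta_{i,i_1}\,\epsilon_i(x_1)1_{\mathbf i}.$$
*A class of homological degree $l$ on $\mathcal Z_{\mathbf k}$, with first flag of type $\mathbf i$, has internal degree $\dim_{\mathbb R}(Y|_{\mathcal F_{\mathbf i}})+|\mathbf k|-l$.*

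For loop-free $\Gamma$, the sums $d_J=\sum_{i\in J}d_i$ specialise to the Naisse–Vaz differentials, up to the sign normalisation of the floating dots.

**Theorem B.** *If no vertex of $J$ carries a loop, there is an isomorphism of algebras $H(\mathcal Z^J)\cong R_J^\Lambda$. In particular, for loop-free $\Gamma$,*
$$H(\mathcal Z)\cong R^\Lambda.$$

*Both theorems also hold for $U(V)$-equivariant homology with coefficients in any commutative ring $\Bbbk$. The algebras are then specialised along the map $\mathsf A\to\Bbbk$ given by $z_e=0$ and $f_i=u^{\Lambda_i}$.*

## 3. Convolution

We use the standard operations on Borel–Moore homology, applied to finite-dimensional approximations of the Borel construction.

Let $B$ be an oriented $G$-manifold with even-dimensional components. Call a closed $G$-stable semialgebraic set $Z\subset B\times C\times B$ *admissible* if it contains all points $(b,0,b)$ and $\mu$ is a proper map $Z\times_BZ\to Z$. The definitions of $Z^J$, $d_i$ and the product (4) apply to any admissible $Z$. We write $Z_k$ for the locus of total rank $k$, and put $d=\sum_id_i$.

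Set
$$X=\mathcal F\times C\times\mathcal F,\qquad\mathcal T=Y\times C\times\mathcal F.$$
The projection $\pi:\mathcal T\to X$ is an oriented vector bundle of even rank. The map $\iota:\mathcal Z\to\mathcal T$, $(y,h,y')\mapsto(y,h,F')$, is a closed embedding.

**Lemma 1.** *The sets $\mathcal Z$, $X$ and $\mathcal Z\sqcup\mathcal T\sqcup X$ are admissible over $Y$, $\mathcal F$ and $Y\sqcup\mathcal F$ respectively.*

*Proof.* The equations defining $\mathcal Z$ are clearly preserved by $\mu$. For the inequality, fix an arrow and use $\alpha''=\alpha'+h'\beta$:
$$\langle\beta,\alpha''(h+h')\rangle=\langle\beta,\alpha'h\rangle+\|h'^{1/2}\beta h^{1/2}\|^2+\langle\beta,\alpha''h'\rangle\ge0.$$

If $h+h'$ is bounded, so are $h$ and $h'$, since both are positive semidefinite. The middle point of a composable pair is either a flag, or is determined continuously by the first point, $h$ and a flag. Since $\mathcal F$ is compact and all conditions are closed, $\mu$ is proper. ∎

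**Lemma 2.** *Let $Z$ be admissible. Then (4) makes $H(Z^J)$ an associative unital algebra. On $H(Z^\emptyset)$ we have $d_J^2=0$ and*
$$d_i(ab)=d_i(a)b+(-1)^la\,d_i(b)$$
*for $a$ of homological degree $l$.*

*Proof.* Fix rank vectors $\kappa,\kappa'\in\mathbb N^{I\setminus J}$. Consider the closed set of composable pairs whose ranks are at most $\kappa$ and $\kappa'$. Rank is subadditive, so the locus used in (4) is the full preimage, in this closed set, of the locus of rank $\kappa+\kappa'$. Hence the push-forward in (4) is proper.

Associativity follows as in [CG, §2.7]. The Gysin maps commute with each other, with open restriction and with proper push-forward. So both bracketings of a triple product equal the push-forward of $(\Delta\times\Delta)^!(a\times b\times c)$ from the locus where the three ranks add. The unit is the class of $\{(b,0,b)\}$.

Filter $Z$ by total rank, and filter $Z\times Z$ and $Z\times_BZ$ by the sum of the two total ranks. The first page $E^1(Z)$ of the resulting spectral sequence is $(H(Z^\emptyset),d)$. The product is the composite
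$$E^1(Z)\otimes E^1(Z)\xrightarrow{\times}E^1(Z\times Z)\xrightarrow{\Delta^!}E^1(Z\times_BZ)\xrightarrow{\mu_*}E^1(Z).$$
These are the cross product, the cap product with a class of even degree, and the map induced by a proper filtered map. Each is a chain map. Thus $d$ is a derivation of square zero. Separating rank vectors gives the assertions for $d_i$ and $d_J$. ∎

**Lemma 3.** *The map $\zeta=(\pi^*)^{-1}\iota_*:H(\mathcal Z^\emptyset)\to H(X^\emptyset)$ is a unital algebra homomorphism commuting with the $d_i$.*

*Proof.* Work in the convolution algebra of $\mathcal Z\sqcup\mathcal T\sqcup X$. Let $\eta\in H(\mathcal T_0)$ be the class of the graph of $Y\to\mathcal F$. By (4),
$$a\eta=\iota_*a\quad(a\in H(\mathcal Z^\emptyset)),\qquad\eta b=\pi^*b\quad(b\in H(X^\emptyset)).$$
Hence $a\eta=\eta\,\zeta(a)$, and therefore $\eta\,\zeta(aa')=\eta\,\zeta(a)\zeta(a')$. Since $\pi^*$ is bijective, $\zeta$ is multiplicative and unital. Both $\iota_*$ and $\pi^*$ commute with boundary maps. ∎

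## 4. Cells

### 4.1. Flags and Euler classes

For a complex line bundle $L$ put $x(L)=-c_1(L)$. For a quaternionic line bundle put $x(L)=-c_2(L)$. Setting $x_r=x(F^r/F^{r-1})$ identifies $H_G^*(\mathcal F)$ with $\mathcal P$. Here $z_e$ is the weight of the circle attached to $e$, and the roots of $f_i$ are the classes $x(L)$ for a splitting of $W_i$ into lines.

Let $e:i\to j$ be an arrow and let $L,L'$ be lines of colours $i,j$. Up to sign, we have the Euler classes
$$\operatorname{eu}\operatorname{Hom}_e(L,L')=P_e(x(L),x(L')),\qquad\operatorname{eu}\operatorname{Hom}_{\mathbb K_i}(L,W_i)=f_i(x(L)),\tag{5}$$
where $\operatorname{Hom}_e$ is the corresponding block of $E$. To see this, restrict to a maximal torus. A quaternionic line has complex weights $\pm t$, and $x(L)=t^2$. The space $\operatorname{Hom}_{\mathbb H}(L,L')$ is a sum of two real planes with weights $t-t'$ and $t+t'$. The other cases are top Chern classes of complex tensor products.

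Write $\operatorname{pos}(F,F')=w\in S_n$ if there is a basis $v_1,\dots,v_n$ adapted to $F$ such that $v_{w(1)},\dots,v_{w(n)}$ is adapted to $F'$. Write $F\sim_rF'$ if the flags agree away from step $r$ and their types differ by $s_r$. We use two standard facts.

**(F1)** Every pair of flags has a unique position. For fixed $F$ and $w$, the flags in position $w$ form a Euclidean cell of even dimension.

**(F2)** Let $(r_1,\dots,r_t)$ be a reduced word for $w$. The endpoint of a chain $F\sim_{r_1}F_1\sim_{r_2}\dots\sim_{r_t}F_t$ has position given by a subword, hence position $w$ or a shorter one. Each flag in position $w$ is the endpoint of exactly one such chain.

These follow colour by colour from the Bruhat decomposition of $GL_{n_i}(\mathbb K_i)$. Indeed, a step exchanging different colours changes none of the flags in the $V_i$. A reduced word induces a reduced word in each colour, since no two strands cross twice.

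The chains in (F2) form a compact set. So the boundary of a cell consists of flags in shorter positions.

### 4.2. A normal form

The group $GL(V)=\prod GL(V_i)$ preserves $\mathcal Z$ if we let it act by
$$F\mapsto gF,\quad\alpha\mapsto g\alpha g^{-1},\quad\beta\mapsto(g^*)^{-1}\beta g^{-1},\quad\gamma\mapsto\gamma g^{-1},\quad h\mapsto ghg^*.$$

Let $F\in\mathcal F_{\mathbf i}$, let $h\in C$ have total rank $k$, and put $U=\operatorname{im}h$. Define
$$S(F,h)=\{r:F^r\cap U\ne F^{r-1}\cap U\}=\{q_1<\dots<q_k\}.$$
The space $U$ has the Hermitian inner product $(hv,hv')_h=(hv,v')$. A basis $(u_a)$ of $U$ is orthonormal for it if and only if $h=\sum u_au_a^*$. By Gram–Schmidt, there is therefore a basis $v_1,\dots,v_n$ adapted to $F$ with
$$h=\sum_{q\in S}v_qv_q^*,\qquad S=S(F,h).\tag{6}$$
The summands in (6) are uniquely determined by $(F,h)$.

For each $\mathbf i$, fix an orthogonal decomposition $V=L_1\oplus\dots\oplus L_n$ into lines of colours $i_1,\dots,i_n$. By (6), the pairs $(F,h)$ with given $\mathbf i$ and $S$ form one $GL(V)$-orbit. It contains the *standard pair*, in which $F^r=L_1\oplus\dots\oplus L_r$ and $h$ is the orthogonal projection onto $\bigoplus_{q\in S}L_q$.

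Order $\{1,\dots,n\}$ by listing $q_k,\dots,q_1$ first and then the remaining indices increasingly. Denote this order by $\prec$. Equivalently,
$$\text{for }a<b:\qquad b\prec a\iff b\in S.\tag{7}$$
Let $F^h$ be the flag obtained by listing the $v_r$ in this order. Its members are the spaces $U+F^r$ and the $(\,,)_h$-orthogonal complements in $U$ of the spaces $F^r\cap U$. Thus $F^h$ is independent of the basis and depends $GL(V)$-equivariantly on $(F,h)$.

For $c=(\mathbf i,S,w)$ with $|S|=k$ and $w\in S_n$, put
$$O_c=\{(F,h,F'):F\in\mathcal F_{\mathbf i},\ S(F,h)=S,\ \operatorname{pos}(F^h,F')=w\}\subset X_k.$$
Order these cells lexicographically by $(\sum_{q\in S}q,\ \ell(w))$, breaking ties arbitrarily. In a limit within $X_k$, each $q_a$ can only decrease. If none decreases, then $F^h$ varies continuously and (F2) applies. Hence each union $X_{\le c}$ of an initial segment of cells is closed in $X_k$.

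The map $O_c\to\mathcal F_{\mathbf i}$ is an iterated bundle with Euclidean fibres:

1. choose $U$ in a product of Schubert cells;
2. choose $h$ with image $U$, in an open convex cone of dimension $\sum_i\big(k_i+m_ik_i(k_i-1)\big)$, where $k_i=\operatorname{rk}h_i$;
3. choose $F'$ in the cell given by (F1).

So $O_c$ is a simply connected manifold of dimension congruent to $k$ modulo $2$, and
$$H(O_c)=\mathsf A[x]\cdot[O_c]$$
is free of rank one.

The *base point* of $O_c$ consists of the standard pair and the coordinate flag $F'$ in position $w$ relative to $F^h$. Let $\prec'$ be the order in which this $F'$ lists the lines $L_a$. The base point is fixed by the stabiliser $G_F$ of $F$ in $G$. Restriction to it identifies $H_G^*(O_c)$ with $H^*_{G_F}(\mathrm{pt})=\mathsf A[x]$.

### 4.3. Removing the inequalities

Let $\mathcal Z_c$ be the preimage of $O_c$ in $\mathcal Z$. Inside the vector bundle $\mathcal T|_{O_c}$, put $\alpha'=\alpha+h\beta$ and define
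$$M_c=\{\alpha'\in E_{F^h}\cap E_{F'},\ \gamma h=0\}.$$
Define also the nonzero polynomial
$$\operatorname{eu}_c=\prod_{q\in S}\Big(\epsilon_{i_q}(x_q)\prod_{b<q}P_{i_qi_b}(x_q,x_b)\Big)\cdot\prod_{b\prec a,\ a\prec'b}P_{i_ai_b}(x_a,x_b).\tag{8}$$

**Proposition 4.**

(a) *$M_c$ is a vector subbundle of $\mathcal T|_{O_c}$ of even rank. The quotient bundle has Euler class $\pm\operatorname{eu}_c$.*

(b) *$M_c\subset\mathcal Z_c$, and the push-forward $H(M_c)\to H(\mathcal Z_c)$ is an isomorphism.*

*Proof.* By $GL(V)$-equivariance, we may examine fibres over the standard pair. For each arrow, write $\alpha_{ba}:L_a\to L_b$ for the blocks of $\alpha$, and similarly for $\alpha'$ and $\beta$. Then:

- $\alpha\in E_F$ means that $\alpha_{ba}=0$ for $a\le b$;
- $\alpha'\in E_{F^h}$ means that $\alpha'_{ba}=0$ for $a\preceq b$;
- $\alpha'_{ba}=\alpha_{ba}+\beta_{ba}$ if $b\in S$, and $\alpha'_{ba}=\alpha_{ba}$ otherwise.

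(a) Let $N$ be the subspace of the fibre $Y_F$ defined by $\alpha'\in E_{F^h}$ and $\gamma h=0$. By (7), the pairs with $a\preceq b$ are of two kinds.

If $a\le b$ and $b\notin S$, the equation $\alpha'_{ba}=0$ holds automatically. If $a\in S$ and $b\le a$, it removes one copy of $\operatorname{Hom}_e(L_a,L_b)$: it determines $\alpha_{ba}$ when $b<a$, and $\beta_{aa}$ when $b=a$.

The equation $\gamma h=0$ removes $\operatorname{Hom}(L_q,W_{i_q})$ for each $q\in S$. By (5), the Euler class of $Y_F/N$ is the first product in (8), up to sign.

The map $N\to E_{F^h}$ given by $\alpha'$ is surjective. A preimage of $\alpha'$ is $(\alpha,\beta,\gamma)=((1-h)\alpha',\alpha',0)$, where $\alpha\in E_F$ by (7). The quotient of $N$ by the fibre of $M_c$ is therefore $E_{F^h}/(E_{F^h}\cap E_{F'})$. Its dimension is constant on $O_c$, so $M_c$ is a subbundle. At the base point, its Euler class is the second product in (8), up to sign. All blocks have even real dimension.

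(b) Use $(\alpha',\beta,\gamma)$ as coordinates, with $\alpha'\in E_{F'}$ and $\gamma h=0$. The condition $\alpha\in E_F$ says that, for $a\le b$,
$$\alpha'_{ba}=0\ \text{ if }b\notin S,\qquad\beta_{ba}=\alpha'_{ba}\ \text{ if }b\in S.\tag{9}$$
The other blocks of $\beta$ are free. For $a\in S$, we have $b\preceq a$ exactly when $b\in S$ and $b\ge a$. So for each arrow
$$\langle\beta,\alpha'h\rangle=\sum_{a\in S,\ b\preceq a}\|\alpha'_{ba}\|^2+\sum_{a\in S,\ a\prec b}\langle\beta_{ba},\alpha'_{ba}\rangle,\tag{10}$$
and the blocks $\beta_{ba}$ in the second sum are free. On $M_c$ the second sum vanishes. This proves $M_c\subset\mathcal Z_c$.

Conversely, suppose that for every arrow all the blocks $\alpha'_{ba}$ in the second sum vanish. If $a\notin S$ and $a\prec b$, then $b\notin S$ and $a<b$, so $\alpha'_{ba}=0$ by (9). Thus $\alpha'$ is triangular for $F^h$. Diagonal blocks occur only for loops, and they vanish because $\alpha'\in E_{F'}$ makes each loop nilpotent. Hence $\alpha'\in E_{F^h}$.

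Now consider the map on $\mathcal Z_c\setminus M_c$ which remembers only $(F,h,F',\alpha',\gamma)$. By (10), each nonempty fibre is a product, over the arrows, of affine spaces and closed half-spaces. By the previous paragraph, at least one factor is a half-space.

A closed half-space has zero compactly supported cohomology. By proper base change, so do $\mathcal Z_c\setminus M_c$ and all approximations to its Borel construction. Hence $H(\mathcal Z_c\setminus M_c)=0$, and (b) follows from the long exact sequence. ∎

The condition $\alpha'\in E_{F^h}$ is the counterpart of the Grassmannian–Steinberg condition of [MS]. Here it emerges from the inequality (3), which is closed and stable under composition.

**Corollary 5.** *The groups $H(\mathcal Z_k)$ and $H(X_k)$ lie in degrees congruent to $k$ modulo $2$. They are filtered by the subgroups $H(\mathcal Z_{\le c})$ and $H(X_{\le c})$, with successive quotients $\mathsf A[x][M_c]$ and $\mathsf A[x][O_c]$. The map $\zeta$ is injective, and so is its analogue over any union of consecutive cells.*

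*Proof.* By Proposition 4, the homology over each cell has parity $k$. All the long exact sequences for unions of consecutive cells therefore break into short exact sequences, and $\zeta$ is compatible with them. Over one cell,
$$\zeta(g[M_c])=\pm g\operatorname{eu}_c[O_c].\tag{11}$$
This map is injective because $\mathsf A[x]$ is a domain. Induction on the number of cells finishes the proof. ∎

## 5. Generators and a basis

Define closed submanifolds of $X_0$ and $X_1$ respectively by
$$\Sigma_r=\{(F,0,F'):F\sim_rF'\}\quad(r\ge1),\qquad\Sigma_0=\{(F,h,F):\operatorname{im}h=F^1\}.$$

By the Künneth formula and Poincaré duality, $H(X_0)=\operatorname{End}_{H_G^*(\mathrm{pt})}(\mathcal P)$. Classes on the diagonal give the multiplication operators. We can orient each component of $\Sigma_r$ so that $[\Sigma_r]=\sigma_r$ for $r\ge1$. Indeed, if $i_r\ne i_{r+1}$, the component is the graph of a diffeomorphism inducing $s_r$. Otherwise it acts by push-pull along a $\mathbb K_{i_r}P^1$-bundle. That operator is linear over the $s_r$-invariants, kills $1$ and sends $x_r$ to $\pm1$, so it equals $\pm\partial_r$. In particular, $R\subset H(X_0)$.

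The closure of $\Sigma_0$ in $X$ is $\mathcal F\times[0,\infty)$, whose boundary is the diagonal. Orient $\Sigma_0$ so that its class $\omega=\sigma_0$ satisfies
$$d\omega=1.$$

Next we lift these classes to $\mathcal Z$. For $r\ge1$, let $\widetilde\Sigma_r\subset\mathcal T|_{\Sigma_r}$ be the subbundle defined by $\alpha(F^{r+1})\subset F^{r-1}$. It lies in $\mathcal Z$, and by (5) its quotient bundle has Euler class $\pm p_r$.

The manifold $\Sigma_0$ is the union of the cells $O_{(\mathbf i,\{1\},1)}$. Let $\widetilde\Sigma_0$ be the union of the corresponding bundles $M_c$. By (8), its quotient bundle has Euler class $\pm p_0$.

Choose orientations so that the classes $t_r=[\widetilde\Sigma_r]$ satisfy
$$\zeta(t_r)=p_r\sigma_r\qquad(0\le r<n).\tag{12}$$
We also embed $\mathcal P=H_G^*(Y)$ in $H(\mathcal Z_0)$ along the diagonal. Then $\zeta$ is the identity on $\mathcal P$.

For $c=(\mathbf i,S,w)$, choose a reduced word $\underline w$ for $w$ and form the concatenation
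$$(r_1,\dots,r_t)=(q_1-1,\dots,1,0)(q_2-1,\dots,1,0)\cdots(q_k-1,\dots,1,0)\,\underline w.\tag{13}$$
Let $\widetilde O_c$ be the space of chains $(F_0,h_1,F_1,\dots,h_t,F_t)$ such that
$$F_0\in\mathcal F_{\mathbf i},\qquad(F_{\nu-1},h_\nu,F_\nu)\in\Sigma_{r_\nu},\qquad\operatorname{rk}\textstyle\sum_\nu h_\nu=k.$$
Composition gives a proper map $\widetilde O_c\to X_k$.

Both projections $\Sigma_r\to\mathcal F$ are submersions, because $G$ is transitive on each component of $\mathcal F$. So the fibre products are transverse and $\widetilde O_c$ is a manifold. For $g_\nu\in\mathcal P$, formula (4) gives
$$1_{\mathbf i}\,g_1\sigma_{r_1}\cdots g_t\sigma_{r_t}=\mu_*\Big(\prod_\nu g_\nu(F_{\nu-1})\cap[\widetilde O_c]\Big),\tag{14}$$
where $g_\nu(F_{\nu-1})$ is pulled back from the indicated flag. The same formula holds for an arbitrary word.

**Lemma 6.** *The map $\widetilde O_c\to X_k$ has image in $X_{\le c}$ and is a homeomorphism over $O_c$.*

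*Proof.* Put $F=F_{(0)}=F_0$ and $h=\sum h_\nu$. Let $F_{(a)}$ be the flag reached after the $a$-th bracket in (13), and put $\ell_a=F_{(a)}^1$. The last letter of that bracket contributes a rank one operator with image $\ell_a$. The rank condition says that the lines $\ell_a$ are independent.

The first $a$ brackets change only steps below $q_a$. Hence $\ell_1\oplus\dots\oplus\ell_a\subset F^{q_a}$, and the $a$-th element of $S(F,h)$ is at most $q_a$. If $S(F,h)\ne S$, the chain therefore maps to an earlier cell.

Suppose $S(F,h)=S$. Then $\ell_a\not\subset F^{q_a-1}$, and the rank one operators of the chain are the uniquely determined summands of (6). For $1\le r\le q_a$, the space $F_{(a)}^r$ contains both $\ell_a$ and $F_{(a-1)}^{r-1}$. The latter lies in $F_{(a-1)}^{q_a-1}=F^{q_a-1}$, so
$$F_{(a)}^r=\ell_a\oplus F_{(a-1)}^{r-1}.$$
The intermediate flags in the $a$-th bracket consist of members of $F_{(a-1)}$ and $F_{(a)}$.

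The first $k$ brackets of the chain are thus determined by $(F,h)$. They are obtained by moving $v_{q_1}$, then $v_{q_2}$, and so on, to the front of the basis. This also proves their existence and shows that $F_{(k)}=F^h$.

Apply (F2) to the rest of the chain. It shows that the image lies in $X_{\le c}$ and that the map is bijective over $O_c$. A proper continuous bijection between these spaces is a homeomorphism. ∎

**Proposition 7 (adapted basis).** *The class $t_c=1_{\mathbf i}t_{r_1}\cdots t_{r_t}$ lies in $H(\mathcal Z_{\le c})$ and restricts to $\pm[M_c]$ on $\mathcal Z_c$. Consequently the $t_c$ form a basis of $H(\mathcal Z^\emptyset)$ as a left $\mathsf A[x]$-module.*

*Proof.* By (12), (14) and Lemma 6, the class $\zeta(t_c)$ lies in $H(X_{\le c})$. Its restriction to $O_c$ is $\pm g[O_c]$, where $g=\prod_\nu p_{r_\nu}(F_{\nu-1})$.

We compute $g$ at the base point, where the chain consists of coordinate flags. The letter $0$ in the bracket belonging to $q\in S$ contributes $\epsilon_{i_q}(x_q)$. A step in which $L_a$ moves in front of $L_b$ contributes $P_{i_ai_b}(x_a,x_b)$. In its bracket, $L_q$ passes each $L_b$ with $b<q$ once. In the word $\underline w$, the line $L_a$ passes $L_b$ exactly when $b\prec a$ and $a\prec'b$. Thus $g=\operatorname{eu}_c$.

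By Corollary 5, $\zeta$ is injective over $X_k\setminus X_{\le c}$. So $t_c$ restricts to zero there, and lies in $H(\mathcal Z_{\le c})$. Formula (11) now identifies its restriction to $\mathcal Z_c$ as $\pm[M_c]$. The basis assertion follows from Corollary 5. ∎

## 6. Proof of Theorem A

**Lemma 8.** *In $H(X^\emptyset)$, the element $\omega$ commutes with $\mathcal P$ and with $\sigma_r$ for $r\ge2$. With $\sigma=\sigma_1$, we have*
$$\omega^2=0,\qquad\omega\sigma\omega\sigma+\sigma\omega\sigma\omega=0.$$

*Proof.* The class $\omega$ commutes with $\mathcal P$ because $F=F'$ on $\Sigma_0$. Its square vanishes because the ranks of two rank one operators with the same image never add.

For $r\ge2$, both $1_{\mathbf i}\omega\sigma_r$ and $1_{\mathbf i}\sigma_r\omega$ are fundamental classes of the connected manifold
$$\{(F,h,F'):F\in\mathcal F_{\mathbf i},\ F\sim_rF',\ \operatorname{im}h=F^1\}.$$
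They therefore agree up to sign. The derivation $d$ sends both to $1_{\mathbf i}\sigma_r\neq0$. Since $H(X^\emptyset)$ is torsion-free, they are equal.

Next consider the connected manifold
$$D=\{(F,h,F'):F,F'\in\mathcal F_{\mathbf i},\ F^r=F'^r\text{ for }r\ge2,\ \operatorname{im}h=F^2\}.$$
By Gram–Schmidt, such an $h$ is uniquely a sum of two rank one operators, the first with image $F^1$. The image of the second determines the middle flag in a chain for $\omega\sigma\omega\sigma$. That chain manifold therefore maps homeomorphically onto $D$. The same holds for $\sigma\omega\sigma\omega$, using $F'^1$. So the two products agree up to sign after multiplication by $1_{\mathbf i}$.

To find the sign, use $d\omega=1$ and $\sigma^2\in\mathcal P$:
$$d(\omega\sigma\omega\sigma)=\sigma\omega\sigma-\omega\sigma^2=-d(\sigma\omega\sigma\omega).$$
The element $1_{\mathbf i}(\sigma\omega\sigma-\omega\sigma^2)$ is nonzero. Indeed, by Lemma 6 the first term has leading term $\pm[O_{(\mathbf i,\{2\},s_1)}]$, while the second is supported where $S=\{1\}$. Hence the sign is $-1$. ∎

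**The relations.** We check that $\bar\Omega=p_0\omega$ and $R\subset H(X_0)$ satisfy (2). The first three relations follow from Lemma 8 and the $s_r$-invariance of $p_0$ for $r\ge2$.

For the last relation, drop the subscript $1$ from $s,\sigma,\partial,p,\tau$. Put $\Theta=\omega\sigma\omega$ and $\rho=p_0\,s(p_0)$. By (1) and $\omega^2=0$, we have $\Theta g=s(g)\Theta$ for $g\in\mathcal P$. Also $\rho$ commutes with $\sigma$. Hence
$$\bar\Omega\tau\bar\Omega=\rho p\,\Theta,\qquad\bar\Omega\tau\bar\Omega\tau=\rho p\,s(p)\,\Theta\sigma,\qquad\tau\bar\Omega\tau\bar\Omega=\rho p\,\big(s(p)\sigma+\partial(p)\big)\Theta.$$
Since $\Theta\sigma+\sigma\Theta=0$, the relation follows.

The map $\zeta$ is injective. By (12), we obtain an algebra homomorphism
$$\Phi:\mathrm{ER}\to H(\mathcal Z^\emptyset),\qquad\Phi|_{\mathcal P}=\mathrm{id},\quad\Phi(\tau_r)=t_r,\quad\Phi(\Omega)=t_0.$$
It is injective on $R$, since $\zeta\Phi$ restricts to the inclusion $R\subset H(X_0)$. It respects both gradings, as one sees on generators using (12).

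**Bijectivity.** Put $\tau_0=\Omega$, and let $b_c=1_{\mathbf i}\tau_{r_1}\cdots\tau_{r_t}$ for the word (13). By Proposition 7, the elements $\Phi(b_c)=t_c$ form a basis. It suffices to show that the $b_c$ span $\mathrm{ER}$ over $\mathsf A[x]$.

Filter $\mathrm{ER}$ by word length in $\tau_0,\dots,\tau_{n-1}$, with $\mathcal P$ in degree zero. By (1) and (2), the following hold modulo shorter words:

- elements of $\mathcal P$ can be moved to the left;
- $\tau_r^2=0$, and $\tau_r\tau_{r'}=\tau_{r'}\tau_r$ for $|r-r'|>1$;
- $\tau_0\tau_1\tau_0\tau_1=-\tau_1\tau_0\tau_1\tau_0$.

For $r\ge1$ we also have
$$1_{\mathbf i}\tau_r\tau_{r+1}\tau_r=\pm1_{\mathbf i}\tau_{r+1}\tau_r\tau_{r+1}$$
modulo shorter words. To see this, apply Proposition 7 to both reduced words for $c=(\mathbf i,\emptyset,s_rs_{r+1}s_r)$, placing $c$ first among the cells of length three. The two classes have the same leading term up to sign, and $\Phi$ is injective on $R$.

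Thus, on each idempotent, the nil-Coxeter relations of type $B_n$ hold up to sign and shorter words. By the Matsumoto–Tits theorem, $\mathrm{ER}$ is spanned over $\mathcal P$ by one reduced word for each element of the Weyl group $W(B_n)$. The words (13) are such a system: their bracketed parts are the standard reduced words for the minimal representatives of $W(B_n)/S_n$. So $\Phi$ is an isomorphism.

**The differentials.** By Lemma 2 and the parity statement of Corollary 5, each $d_i$ is an odd derivation. It vanishes in rank zero. Moreover,
$$\zeta(dt_0)=d(p_0\omega)=p_0,$$
so $dt_0=p_0$. The class $t_01_{\mathbf i}$ has rank vector $i_1$, which gives the stated formula for $d_i$.

**Change of coefficients.** The proof of Proposition 4(b) and the parity argument apply unchanged to $U(V)$-equivariant homology with coefficients in $\Bbbk$. The natural map
$$H(\mathcal Z^\emptyset)\otimes_{\mathsf A}\Bbbk\to H_*^{U(V)}(\mathcal Z^\emptyset;\Bbbk)$$
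respects products and boundary maps. It sends each $t_c$ to a class with leading term $\pm[M_c]$. These classes form a $\Bbbk[x]$-basis, so the map is an isomorphism. ∎

## 7. Proof of Theorem B

Assume that no vertex of $J$ carries a loop. Grade $\mathrm{ER}$ by the number of floating dots with colours in $J$. The degree zero part is $R_J$. The degree one part is spanned by the elements $a\,\Omega1_{\mathbf i}\,b$ with $a,b\in R_J$ and $i_1\in J$. Hence
$$H_0(\mathrm{ER},d_J)=R_J^\Lambda.$$

For loop-free $\Gamma$ and $f_i=u^{\Lambda_i}$, the next statement is the formality theorem of [NV, §4]. We give a short independent proof. It combines an integrality argument like that of [KK, §4] with the idea of the Peskine–Szpiro acyclicity lemma [PS].

**Proposition 9.** *For every commutative $\mathsf A$-algebra $\Bbbk$, the homology of $(\mathrm{ER}\otimes_{\mathsf A}\Bbbk,d_J)$ is concentrated in degree zero.*

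*Proof.* We first claim that, whenever $i_r\in J$, there is a polynomial $g_{\mathbf i,r}\in\mathsf A[x_1,\dots,x_r]$, monic in $x_r$, with $g_{\mathbf i,r}1_{\mathbf i}=0$ in $R_J^\Lambda$.

For $r=1$, take $f_{i_1}(x_1)$. For the inductive step, note that the operator $\varphi_r=p_rs_r$ lies in $R$. It equals $\tau_r$ on summands with $i_r\ne i_{r+1}$, and $p_r-(x_r-x_{r+1})\tau_r$ on the others. If $i_{r+1}\in J$, put $g=g_{s_r\mathbf i,r}$. Then
$$\varphi_r\,g1_{s_r\mathbf i}\,\varphi_r=P_{i_{r+1}i_r}(x_{r+1},x_r)\,P_{i_ri_{r+1}}(x_r,x_{r+1})\,s_r(g)\,1_{\mathbf i}.$$
The left side vanishes in $R_J^\Lambda$, and the right side has leading coefficient $\pm1$ in $x_{r+1}$. This proves the claim.

Fix $\mathbf i$, and put $n_J=\sum_{i\in J}n_i$. By Theorem A and Proposition 7, $K=1_{\mathbf i}\mathrm{ER}\otimes_{\mathsf A}\Bbbk$ is a complex of free $\Bbbk[x]$-modules in degrees $0,\dots,n_J$. Its homology is killed by the $n_J$ polynomials $g_{\mathbf i,r}$, because each $g_{\mathbf i,r}1_{\mathbf i}$ is a boundary. List these polynomials by increasing $r$. Each is monic in a new variable, so it is a non-zero-divisor modulo the preceding ones.

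Suppose that the top nonzero homology of $K$ lies in degree $l>0$, and let $g$ be the first polynomial. The exact sequence
$$0\to K\xrightarrow{\,g\,}K\to K/gK\to0$$
gives $H_{l+1}(K/gK)=\ker(g\mid H_l(K))$. This group is nonzero because $g$ acts nilpotently, and it is the top homology of $K/gK$.

The complex $K/gK$ is free over $\Bbbk[x]/(g)$. By the long exact sequence, the remaining polynomials act nilpotently on its homology. We can therefore repeat the argument. After $n_J$ steps we obtain nonzero homology in degree $l+n_J>n_J$, which is impossible. ∎

Now filter $\mathcal Z^J$ by the closed subsets on which $\sum_{i\in J}\operatorname{rk}h_i$ is at most a given integer. This filtration is finite. By Theorem A, the first page of its spectral sequence is $(\mathrm{ER},d_J)$. By Proposition 9, the second page is $R_J^\Lambda$, concentrated in filtration degree zero.

Consequently the push-forward
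$$R_J=H\big(\mathcal Z^J\cap\{h_i=0\text{ for }i\in J\}\big)\longrightarrow H(\mathcal Z^J)$$
is surjective, and its kernel is the ideal defining $R_J^\Lambda$. It is an algebra homomorphism, because it is induced by the inclusion of a closed admissible subset. The same argument applies to $U(V)$-equivariant homology with coefficients in $\Bbbk$. ∎

## 8. Examples and scope

**One vertex and no arrows.** Here $\mathcal Z=\{(F,h,F',\gamma):\gamma h=0\}$. For fixed $\gamma$, the possible $h$ form the positive semidefinite cone on $\ker\gamma$. This cone has zero compactly supported cohomology unless $\gamma$ is injective. So Theorem B identifies the cyclotomic nil-Hecke algebra with $H(\mathcal F\times\mathcal F\times\operatorname{Inj}(V,W))$. This recovers the $\mathfrak{sl}_2$ result of [MS, §5].

**One vertex and one loop.** Here $\partial_1(p_1)=-2$, and $T_r=\tau_r+1=s_r+z\partial_r$. The last relation in (2) becomes $\Omega T_1\Omega T_1+T_1\Omega T_1\Omega=0$. Specialising $z=-1$ and putting $\theta=-\Omega$ gives the dg-enhanced degenerate affine Hecke algebra of Maksimau–Vaz [MV].

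**Symmetrizers.** Type $G_2$ is not covered, and the restriction on symmetrizers is forced for integral models of this kind. In our model, the one-strand KLR algebra $\mathbb Z[x]$ is the integral cohomology ring of a Borel construction. If a space has cohomology ring $\mathbb Z[x]$, then $x$ has degree $2$ or $4$ [H, §4.L]. A ratio of $3$ between the degrees of dots therefore cannot occur.
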